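\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\al}{\alpha}
\newcommand{\vep}{\varepsilon}
\newcommand{\halmos}{\quad\hfill\mbox{$\Box$}\medskip}
\newcommand{\pf}{\noindent{\bf Proof.} }
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{\indent Lemma}
\newtheorem{cor}{\indent Corollary}
\newtheorem{ex}{\indent Example}

\begin{document}

\title{The positivity set of the transition density\\ in stochastic Hodgkin-Huxley models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
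We study the five dimensional diffusion which describes a Hodgkin-Huxley neuron together with its mean-reverting random input. We show that its transition density is $C^\infty$ on the whole state space, jointly in all variables, and we determine the set on which it is strictly positive. This set is never the whole state space, and it depends on the input equation only through the interval in which the input lives. For Ornstein-Uhlenbeck type input it is exactly the interior of the support of the transition law, for every starting point and at every time. For general input, Cox-Ingersoll-Ross type included, the same holds outside a countable set of times, and at every time the transition law is equivalent to Lebesgue measure on its support. We also identify the positivity set of the invariant density. For both types of input, the invariant law of the two activation variables has the explicit support $\{(1-n)^{10}\le 1-m\}$.
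\end{abstract}

\section{Introduction}

This paper is concerned with the stochastic Hodgkin-Huxley model of H\"opfner, L\"ocherbach and Thieullen 2012. A neuron, described by its membrane potential $V$ and three gating variables $n,m,h$, receives the increments of a diffusion $\xi$ which carries a deterministic signal $S$. A single Brownian motion drives the five variables, and the drift depends on time. We ask where the transition density of this process is smooth and where it is strictly positive.

The main theorem of the 2012 paper provides a density on the open set where a certain $3\times3$ determinant does not vanish. The density is continuous in the end point and lower semi-continuous in the starting point. Positivity is obtained near particular pairs of points, attached to equilibria or to periodic orbits of the deterministic system; see also H\"opfner, L\"ocherbach and Thieullen 2017. For analytic signals, the same authors later extended the weak H\"ormander condition to the whole state space, first for Ornstein-Uhlenbeck input (2016a) and then for Cox-Ingersoll-Ross input (2016b). Their argument propagates the condition from one point, at which the determinant is evaluated numerically. It gives continuous densities everywhere and the strong Feller property. Positive Harris recurrence is proved in the second of these papers, and for a wider class of systems in Holbach 2020. These works need positivity only locally, and they do not determine the set where the density is positive.

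For a degenerate diffusion, this set cannot be read off from the support theorem of Stroock and Varadhan 1972. By Ben Arous and L\'eandre 1991, positivity at a point requires a control which reaches this point exactly and at which the end point map is a submersion; see also Bally and Caramellino 2013. A smooth density may well vanish inside the support (Example \ref{ex:cyl} below). Herzog and Mattingly 2015, building on Jurdjevic and Kupka 1985, use large controls to exhibit regions of positivity when the drift is polynomial and the noise additive. Their criterion is a sufficient one, and the Hodgkin-Huxley drift is not polynomial.

We first show in Theorem \ref{theo:hoer} that a fixed finite list of brackets spans the tangent space at every point. This holds for every smooth signal and every smooth positive volatility, and no numerical computation is involved. Our main result is Theorem \ref{theo:main}. It states that the density is jointly smooth, characterizes its positivity set, and compares this set with the support. In particular, for Ornstein-Uhlenbeck input,
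$$
p_{s,t}(x,x')>0\quad\Longleftrightarrow\quad x'\in\inte\supp P_{s,t}(x,\cdot)
$$
for all $s<t$ and all $x,x'$. For inputs bounded from below we obtain this equivalence for all but countably many $t$. We do not know whether exceptional times occur in that case. Theorems \ref{theo:shape} and \ref{theo:inv} describe the region available to the gating variables and the positivity set of the invariant density.

Several of our tools are classical. The passage from brackets to smoothness follows H\"ormander 1967 and Ichihara and Kunita 1974. The variation of switching times goes back to Krener 1974 and Sussmann 1976, and the propagation of zeros is a probabilistic form of the maximum principle of Bony 1969. The new step is a comparison of two quantities, both governed by the growth of the Hodgkin-Huxley rates at negative voltages. If the available time is shortened by $\delta$, the support recedes by at most $C\delta\log\log(1/\delta)$. On the other hand, if the input is unbounded from below, the states from which a given point can be reached in time $\delta$ fill a nearby ball of radius $c\,\delta\log(1/\delta)$. The second quantity is the larger one, and this excludes zeros in the interior of the support.

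The paper is organized as follows. Section \ref{sec:main} introduces the model and states the results. The brackets are treated in Section \ref{sec:hoer}. Sections \ref{sec:pos} and \ref{sec:int} prove the positivity statements of Theorem \ref{theo:main}. Theorems \ref{theo:shape} and \ref{theo:inv} are proved in Sections \ref{sec:shape} and \ref{sec:inv}. The smoothness of the density, which uses only Theorem \ref{theo:hoer}, is proved in the appendix.

\section{The stochastic Hodgkin-Huxley system. Main results.}\label{sec:main}

\subsection{HH with stochastic input}

We use the constants of Izhikevich 2007. Write $g=(n,m,h)$ and
$$
F(v,g)=36\,n^4(v+12)+120\,m^3h\,(v-120)+0.3\,(v-10.6).
$$
For $j\in\{n,m,h\}$ put $G_j(v,j)=\al_j(v)(1-j)-\beta_j(v)j$, where\footnote{The 2012 preprint has $\exp(v/20)$ in $\al_h$. We use the standard sign, as do H\"opfner, L\"ocherbach and Thieullen 2016a and Holbach 2020.}
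$$
\begin{array}{ll}
\al_n(v)=\dfrac{0.1-0.01v}{\exp(1-0.1v)-1},\qquad&\beta_n(v)=0.125\exp(-v/80),\\[3mm]
\al_m(v)=\dfrac{2.5-0.1v}{\exp(2.5-0.1v)-1},&\beta_m(v)=4\exp(-v/18),\\[3mm]
\al_h(v)=0.07\exp(-v/20),&\beta_h(v)=\dfrac1{\exp(3-0.1v)+1}.
\end{array}
$$
The singularities of $\al_n$ and $\al_m$ are removable. The process $X=(V,n,m,h,\xi)$ solves
$$
\left\{\begin{array}{l}
dV_t=d\xi_t-F(V_t,n_t,m_t,h_t)\,dt\\
dj_t=G_j(V_t,j_t)\,dt,\qquad j\in\{n,m,h\}\\
d\xi_t=(S(t)-\xi_t)\,\tau\,dt+\gamma\,q(\xi_t)\sqrt\tau\,dW_t
\end{array}\right.
\leqno{(\xi{\rm HH})}
$$
with $\tau,\gamma>0$. Our only standing assumption is the following.

\medskip
{\bf (H)} The signal $S:\R\to\R$ is $C^\infty$. The function $q$ is $C^\infty$ and strictly positive on an open interval $U$. Started at any time from any point of $U$, the process $\xi$ stays in $U$ forever.
\medskip

Periodicity of $S$ will be used only in Theorem \ref{theo:inv}. The state space is $E_5=\R\times(0,1)^3\times U$, with points $x=(v,n,m,h,\zeta)$. We write $P_{s,t}(x,dx')$ for the transition probabilities, and take their supports relative to $E_5$.

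\begin{ex}
a) OU type: $U=\R$ and $q\equiv1$.

b) CIR type: $U=(-K,\infty)$ and $q(\zeta)=\sqrt{\zeta+K}$, where $K>\gamma^2/2+\sup|S|$.
\end{ex}

\subsection{Voltage protocols}

Put $z=\zeta-v$, $y=(n,m,h,z)$ and $\cY=(0,1)^3\times\R$. The map $x\mapsto(\zeta,y)$ is linear and preserves Lebesgue measure. We use it to identify $E_5$ with $U\times\cY$. The process $Y=(n,m,h,Z)$, with $Z=\xi-V$, solves the random ordinary differential equation
\begin{equation}\label{eq:Y}
\dot Y_t=f(\xi_t-Z_t,Y_t),\qquad f(v,y):=\big(G_n(v,n),G_m(v,m),G_h(v,h),F(v,g)\big).
\end{equation}
Thus $Z$ records the charge carried by the ionic currents. Note that $f(v,y)$ does not depend on $z$. Let $(\phi^v_r)_{r\in\R}$ be the flow of $f(v,\cdot)$ on $\R^4$. It describes the neuron with its voltage clamped at the level $v$, and it maps $\cY$ into $\cY$ for $r\ge0$.

A {\em protocol} of duration $t$ is a finite list of levels $v_0,\dots,v_k\in\R$ and durations $\theta_0,\dots,\theta_k>0$ with $\sum\theta_i=t$. We view it also as a step function $v(\cdot)$ on $[0,t]$. Started from $y\in\cY$, it produces the trajectory $\dot y_r=f(v(r),y_r)$, whose end point is
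$$
\phi^{v_k}_{\theta_k}\circ\dots\circ\phi^{v_0}_{\theta_0}(y).
$$
The protocol is {\em admissible} if, for every $i$, we have $v_i+z_r\in U$ on the $i$-th closed time interval. For $U=\R$ this is no restriction. The protocol is {\em regular} if the derivative of the end point with respect to $(\theta_0,\dots,\theta_k)$, along the hyperplane $\sum\theta_i=t$, has rank $4$. Define
\begin{align*}
\cA_t(y)&=\{\mbox{end points of regular admissible protocols of duration $t$ from $y$}\},\\
\cR_t(y)&=\mbox{closure in $\cY$ of }\{\mbox{end points of admissible protocols of duration $t$ from $y$}\}.
\end{align*}
These sets depend on $U$, but not on $S,\tau,\gamma,q$.

\subsection{Smoothness and positivity of the transition density}

Write $d(\zeta)=\gamma\sqrt\tau\,q(\zeta)$ and $b(t,\zeta)=\tau(S(t)-\zeta)$. In the coordinates $(t,\zeta,y)$, the Stratonovich vector fields of ($\xi$HH) are
$$
A_0=\partial_t+\big(b-\tfrac12dd'\big)\partial_\zeta+f(\zeta-z,y)\cdot\nabla_y,\qquad A_1=d(\zeta)\,\partial_\zeta .
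$$
Put $A^{(1)}=[A_1,A_0]$ and $A^{(k+1)}=[A_1,A^{(k)}]$. These brackets have no $\partial_t$-component.

\begin{theo}\label{theo:hoer}
At every time and at every point of $E_5$, the vectors $A_1,A^{(1)},\dots,A^{(19)}$ span $\R^5$.
\end{theo}

We do not claim that the number $19$ is the smallest possible. Our main result is the following.

\begin{theo}\label{theo:main}
Assume {\bf (H)}, and write $x=(\zeta,y)$, $x'=(\zeta',y')$.

a) $P_{s,t}(x,\cdot)$ has a Lebesgue density $p_{s,t}(x,\cdot)$, and $(s,t,x,x')\mapsto p_{s,t}(x,x')$ is $C^\infty$ on $\{s<t\}\times E_5\times E_5$.

b) For all $s<t$ and $x\in E_5$,
$$
\supp P_{s,t}(x,\cdot)=U\times\cR_{t-s}(y),\qquad\{x':p_{s,t}(x,x')>0\}=U\times\cA_{t-s}(y).
$$
Moreover, $p_{s,t}(x,x')>0$ if and only if some neighborhood of $x'$ is contained in $\supp P_{s,r}(x,\cdot)$ for all $r$ close to $t$.

c) For all $s<t$ and $x\in E_5$, the law $P_{s,t}(x,\cdot)$ is equivalent to Lebesgue measure restricted to its support.

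d) If $\inf U=-\infty$, in particular for OU type input, then for all $s<t$ and $x\in E_5$,
\begin{equation}\label{eq:main}
\{x':p_{s,t}(x,x')>0\}=\inte\supp P_{s,t}(x,\cdot).
\end{equation}
For arbitrary $U$ and fixed $(s,x)$, equality (\ref{eq:main}) holds for all but countably many $t>s$.
\end{theo}

Part b) has the following immediate consequence. It applies also when the laws of the two processes on path space are mutually singular.

\begin{cor}
Two systems {\rm ($\xi$HH)} satisfying {\bf (H)} with the same interval $U$ have equivalent transition laws $P_{s,t}(x,\cdot)$, whatever their signals and their coefficients $\tau,\gamma,q$.
\end{cor}

The H\"ormander condition alone does not give (\ref{eq:main}) at all times.

\begin{ex}\label{ex:cyl}
Consider $(W_t,\int_0^t\cos W_r\,dr)$. The weak H\"ormander condition holds everywhere. At time $1$ the law has support $\R\times[-1,1]$, and its smooth density vanishes on the boundary of this strip. Now take the second coordinate modulo $2$. At time $1$ the resulting diffusion on the cylinder has full support, but its density vanishes on a line.
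\end{ex}

\subsection{The region available to the gating variables}

Protocols act also on $g\in[0,1]^3$ alone. A very negative voltage drives $g$ close to the corner $o=(0,0,1)$. Let $\cK_t\subset[0,1]^3$ be the closure of the set of gating values reached from $o$ by arbitrary protocols of duration $t$, and let $\cK$ be the closure of $\bigcup_{t>0}\cK_t$. These compact sets depend only on the six rate functions. Put
$$
\Delta=\{(n,m)\in[0,1]^2:(1-n)^{10}\le1-m\}.
$$
Below, interiors of $\cK_t$ and $\cK$ are taken in $\R^3$, and supports of laws of gating variables are taken in the closed cube or square.

\begin{theo}\label{theo:shape}
a) We have $\cK=\{(n,m,h)\in[0,1]^3:n\ge\nu(m,h)\}$ for a function $\nu:[0,1]^2\to[0,1]$ which is nondecreasing in $m$. It satisfies $\nu(m,h)<1$ for $m<1$, $h>0$, and
$$
\nu(m,h)\ge1-(1-m)^{1/10},\quad\mbox{with equality for $h=1$.}
$$

b) Let $X$ start at time $s$ from $x=(v,n,m,h,\zeta)$, and let $t>s$. Then $h_t\ge he^{-(t-s)}$, so the support of $P_{s,t}(x,\cdot)$ is never $E_5$. If $U$ is unbounded and $(n,m)\in\Delta$, then the law of $(n_t,m_t)$ has support $\Delta$.

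c) The set $\inte\cK_r$ is nonempty for every $r>0$. If $U=\R$, then $p_{s,t}(x,x')>0$ for every $x\in E_5$ and every $x'$ whose gating components lie in $\inte\cK_{t-s}$.
\end{theo}

By c) and continuity, for OU type input the density is bounded away from zero on $Q\times Q'$, for all compact sets $Q\subset E_5$ and $Q'\subset\R\times\inte\cK_{t-s}\times\R$. So every compact set satisfies a Doeblin condition in one step, however short this step is.

\begin{theo}\label{theo:inv}
Assume {\bf (H)}, let $S$ be $T$-periodic, and let $\mu$ be a probability on $E_5$ with $\mu P_{0,T}=\mu$.

a) The laws $\mu P_{0,t}$ have densities $\pi_t(x')$ which are $C^\infty$ in $(t,x')$. Their support does not depend on $t$, its boundary is a Lebesgue null set, and $\pi_t>0$ exactly on its interior.

b) If $U$ is unbounded, then under $\mu P_{0,t}$ the law of $(n,m,h)$ has support $\cK$. The law of $(n,m)$ has support $\Delta$, and the law of $(m,h)$ has support $[0,1]^2$.

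c) If $U=\R$, then $\pi_t(v,n,m,h,\zeta)>0$ if and only if $(n,m,h)\in\inte\cK$.
\end{theo}

For existence and uniqueness of $\mu$ with OU and CIR type input we refer to H\"opfner, L\"ocherbach and Thieullen 2016b and to Holbach 2020.

\section{Proof of Theorem \ref{theo:hoer}.}\label{sec:hoer}

Throughout the proofs, $c$ and $C$ are positive constants which may change from line to line, and $B_r(y)$ is an open Euclidean ball. We begin with some properties of the coefficients. The function
$$
\varphi(a)=\frac a{1-e^{-a}}=\Big(\int_0^1e^{-ar}dr\Big)^{-1}
$$
is positive and analytic, with $0<(\log\varphi)'<1$ and $\varphi(a)=a+\varphi(-a)$. We have
\begin{equation}\label{eq:phi}
10\,\al_n(v)=\varphi(0.1v-1),\qquad\al_m(v)=\varphi(0.1v-2.5).
\end{equation}
As $v\to+\infty$, we have $\al_n\sim v/100$, $\al_m\sim v/10$, $\beta_h\to1$, and the other three rates tend to $0$. As $v\to-\infty$, the rates $\al_n,\al_m,\beta_h$ tend to $0$. From this and the explicit formulas we get, for all $v$ and $j$,
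\begin{equation}\label{eq:rates}
|(\log\al_j)'|\le\tfrac1{10},\qquad|(\log\beta_j)'|\le\tfrac1{10},\qquad(\al_j+\beta_j)(v)\ge c\,e^{v^-/80}.
\end{equation}
For $g\in[0,1]^3$,
\begin{equation}\label{eq:F}
F(v,g)=\Gamma(g)\,v+F(0,g),\qquad0.3\le\Gamma(g)\le156.3,\qquad|F(0,g)|\le C.
\end{equation}
Finally, for fixed $y\in\cY$ we have componentwise, as $v\to-\infty$,
\begin{equation}\label{eq:growth}
f(v,y)\sim\Big(-\tfrac n8\,e^{|v|/80},\ -4m\,e^{|v|/18},\ 0.07(1-h)\,e^{|v|/20},\ -\Gamma(g)|v|\Big).
\end{equation}

\begin{lem}\label{lem:span}
For all $v_0\in\R$ and $y\in\cY$, the vectors $\partial_v^kf(v_0,y)$, $1\le k\le19$, span $\R^4$.
\end{lem}

\pf Let $\lambda\in\R^4$ be orthogonal to these vectors. Then $\psi(v)=\lambda\cdot(f(v,y)-f(v_0,y))$ vanishes at $v_0$ together with its first $19$ derivatives. So does
$$
\tilde\psi(v)=(e^{1-v/10}-1)(e^{2.5-v/10}-1)(e^{3-v/10}+1)\,\psi(v).
$$
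The prefactor clears all denominators. Hence $\tilde\psi$ is a linear combination of the $20$ functions
$$
e^{-kv/10}\chi(v),\qquad0\le k\le3,\quad\chi\in\{1,\ v,\ e^{-v/80},\ e^{-v/20},\ e^{-v/18}\},
$$
and solves a homogeneous linear differential equation of order $20$ with constant coefficients. Its Cauchy data at $v_0$ vanish, so $\tilde\psi\equiv0$ and $\psi\equiv0$. The four orders of growth in (\ref{eq:growth}) are unbounded and distinct, and their coefficients are nonzero. Therefore $\lambda=0$. \halmos

The $y$-component of $A^{(k)}$ is $(d(\zeta)\partial_\zeta)^kf(\zeta-z,y)$. It equals $d(\zeta)^k\partial_v^kf$ plus a linear combination of the vectors $\partial_v^lf$, $1\le l<k$. Since $d>0$, Lemma \ref{lem:span} shows that the $y$-components of $A^{(1)},\dots,A^{(19)}$ span $\R^4$. The field $A_1$ gives the remaining direction. This proves Theorem \ref{theo:hoer}. \halmos

Theorem \ref{theo:main} a) is deduced from Theorem \ref{theo:hoer} in the appendix, and we use it from now on.

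\section{Protocols and positivity: proof of Theorem \ref{theo:main} b)}\label{sec:pos}

\subsection{The support}

An {\em input} is a piecewise continuous function $u$ on $[0,t]$, having one-sided limits, with values in a compact subset of $U$. Let $y^u$ solve $\dot y=f(u-z,y)$ from a given point of $\cY$. The gating components stay in $(0,1)$ because the rates are positive, and $|\dot z|\le C(1+|z|)$ by (\ref{eq:F}). So $y^u$ exists on $[0,t]$ and stays in $\cY$. Applied to the paths of $\xi$, this shows that $X$ stays in $E_5$. We use two standard facts.

\medskip
(i) If uniformly bounded inputs $u_k$ converge to $u$ in $L^1$, then $y^{u_k}\to y^u$ uniformly, by Gronwall's lemma. The same holds for the time reversed equation, on any compact time interval on which the limiting solution exists.

(ii) Consider a one-dimensional diffusion on $U$ with smooth time dependent drift and smooth positive volatility. With positive probability it stays, on a compact time interval, in any given uniform neighborhood of any continuous $U$-valued path issued from its starting point. This is the simplest case of the support theorem. It follows from the Brownian case by localization, a change of variable and Girsanov's theorem.

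\begin{lem}\label{lem:supp}
$\cR_t(y)$ is the closure in $\cY$ of the set of end points $y^u_t$ of inputs, started from $y$. Moreover, $\supp P_{s,t}((\zeta,y),\cdot)=U\times\cR_{t-s}(y)$.
\end{lem}

\pf An admissible protocol $v$ has the same trajectory as the input $u=v+z$. Conversely, given an input $u$, approximate $v=u-z^u$ uniformly by step functions. The trajectories of these protocols converge uniformly to $y^u$, so the protocols are eventually admissible. This proves the first claim.

The paths of $\xi$ are inputs, so the support is contained in $U\times\cR_{t-s}(y)$. Given $\zeta'\in U$, every input is an $L^1$-limit of uniformly bounded continuous inputs which run from $\zeta$ to $\zeta'$. Now (i) and (ii) give the other inclusion. \halmos

Admissibility and regularity persist under small changes of the starting point and of the durations. By the implicit function theorem,
\begin{equation}\label{eq:open}
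\{(t,y,y'):y'\in\cA_t(y)\}\quad\mbox{is open in }(0,\infty)\times\cY\times\cY .
\end{equation}
An admissible protocol followed by a regular admissible one is regular and admissible. Together with (\ref{eq:open}), which allows us to move the intermediate point slightly, this gives
\begin{equation}\label{eq:concat}
w\in\cR_t(y),\quad y'\in\cA_\delta(w)\quad\Longrightarrow\quad y'\in\cA_{t+\delta}(y).
\end{equation}

\subsection{Short protocols with five steps}

Write $\cA^-_\delta(y)=\{w\in\cY:y\in\cA_\delta(w)\}$ for the set of points from which $y$ is reached regularly in time $\delta$.

\begin{lem}\label{lem:balls}
a) Let $Q\subset\cY$ be compact. There are $c,C,\delta_0>0$ such that for $y\in Q$ and $0<\delta<\delta_0$, each of the sets $\cA_\delta(y)\cap B_{C\delta}(y)$ and $\cA^-_\delta(y)\cap B_{C\delta}(y)$ contains a ball of radius $c\delta$.

b) Let $\inf U=-\infty$ and $y\in\cY$. There are $c,C,\delta_0>0$ such that for $0<\delta<\delta_0$, the set $\cA^-_\delta(y)\cap B_{C\delta^{7/9}}(y)$ contains a ball of radius $c\,\delta\log(1/\delta)$.
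\end{lem}

\pf We first consider arbitrary levels $v_0,\dots,v_4$ such that the matrix $J$ with columns $f(v_i,y)-f(v_0,y)$, $1\le i\le4$, is invertible. Let $\Lambda$ be a common bound for $|f(v_i,\cdot)|$ and $\|D_yf(v_i,\cdot)\|$ on $[-1,2]^3\times\R$. Suppose that
\begin{equation}\label{eq:small}
24\,\delta\Lambda^2\|J^{-1}\|\le1 .
\end{equation}
Since $\|J\|\le4\Lambda$, this implies $\delta\Lambda\le1/6$. Let $\Theta\subset\R^4$ be the ball with center $(\delta/5,\dots,\delta/5)$ and radius $\delta/10$. For $\theta\in\Theta$ the numbers $\theta_1,\dots,\theta_4$ and $\theta_0=\delta-\theta_1-\dots-\theta_4$ are positive. Put
$$
\Phi_\theta=\phi^{v_4}_{\theta_4}\circ\dots\circ\phi^{v_0}_{\theta_0},\qquad\Psi_+(\theta)=\Phi_\theta(y),\qquad\Psi_-(\theta)=\Phi_\theta^{-1}(y).
$$
The trajectories which define $\Psi_\pm$ stay within distance $\delta\Lambda$ of $y$. If the five durations are treated as independent variables, the derivative of the end point in $\theta_i$ has the form $\pm D_if(v_i,y_i)$. Here $|y_i-y|\le\delta\Lambda$, and $D_i$ is the Jacobian of the remaining flows, so that $\|D_i-{\rm Id}\|\le e^{\delta\Lambda}-1\le2\delta\Lambda$. This derivative therefore differs from $\pm f(v_i,y)$ by at most $3\delta\Lambda^2$. Hence
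$$
\|D\Psi_\pm(\theta)\mp J\|\le12\,\delta\Lambda^2\le\frac1{2\|J^{-1}\|},\qquad\theta\in\Theta .
$$
It follows that $D\Psi_\pm$ is invertible on $\Theta$. By the contraction argument of the inverse function theorem,
\begin{equation}\label{eq:radius}
\Psi_\pm(\Theta)\mbox{ contains a ball of radius }\frac\delta{20\|J^{-1}\|}.
\end{equation}
The protocol $\theta$ is regular from $y$. Differentiating $\Phi_\theta(\Psi_-(\theta))=y$ gives $\partial_\theta\Phi_\theta=-D_y\Phi_\theta\,D\Psi_-$ at the point $\Psi_-(\theta)$, so it is also regular from $\Psi_-(\theta)$. Suppose in addition that
\begin{equation}\label{eq:adm}
\overline B_{\delta\Lambda}(y)\subset\cY\qquad\mbox{and}\qquad v_i+z+[-\delta\Lambda,\delta\Lambda]\subset U,\quad0\le i\le4 .
\end{equation}
Then these protocols are admissible, so that $\Psi_+(\Theta)\subset\cA_\delta(y)$ and $\Psi_-(\Theta)\subset\cA_\delta^-(y)$.

a) By Lemma \ref{lem:span}, the curve $v\mapsto f(v,y)$, $v\in U-z$, lies in no affine hyperplane. So there are five levels in $U-z$ for which $J$ is invertible. With these levels, $\|J^{-1}\|$ is bounded and (\ref{eq:small}), (\ref{eq:adm}) hold for small $\delta$, uniformly in a neighborhood of $y$. We conclude by (\ref{eq:radius}) and a finite covering of $Q$.

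b) Fix $v_0\in U-z$, and take $L=\log(1/\delta)$ and $v_i=v_0-iL$. We can choose $\Lambda=Ce^{4L/18}=C\delta^{-2/9}$. Then $\delta\Lambda=C\delta^{7/9}$, and (\ref{eq:adm}) holds for small $\delta$. Order the rows of $J$ as $z,n,h,m$. By (\ref{eq:growth}), the absolute values of the entries in column $i$ are asymptotic to positive constants times
$$
iL,\qquad e^{iL/80},\qquad e^{iL/20},\qquad e^{iL/18}.
$$
Since $0<\frac1{80}<\frac1{20}<\frac1{18}$, the rearrangement inequality shows that the diagonal term in the expansion of $\det J$ is exponentially larger than the other $23$ terms. For large $L$, the absolute values of all $24$ terms therefore add up to at most $2|\det J|$. In particular, the product of any entry with its cofactor is at most $2|\det J|$ in absolute value. All entries are at least $cL$ in absolute value, so Cramer's rule gives $\|J^{-1}\|\le C/L$. As $\delta\Lambda^2=C\delta^{5/9}$, condition (\ref{eq:small}) holds for small $\delta$, and (\ref{eq:radius}) gives the claim. \halmos

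\subsection{The positivity set}

The formula for the support is in Lemma \ref{lem:supp}. It remains to show that the following are equivalent:

\medskip
(1) $p_{s,t}(x,x')>0$;

(2) there is a ball $B$ centered at $y'$ with $B\subset\cR_{r-s}(y)$ for all $r$ close to $t$;

(3) $y'\in\cA_{t-s}(y)$.
\medskip

Continuity of $p$ and Lemma \ref{lem:supp} show that (1) implies (2). If (2) holds and $\delta$ is small, then $\cA_\delta^-(y')$ meets $B\subset\cR_{t-s-\delta}(y)$ by Lemma \ref{lem:balls} a), and (\ref{eq:concat}) gives (3). By (\ref{eq:open}), (3) implies (2).

Assume now (2), and suppose that $\rho(r,\cdot):=p_{s,r}(x,\cdot)$ satisfies $\rho(t,x')=0$. Fix $\delta<t-s$ so small that $B\subset\cR_{t-s-\delta}(y)$ and that $\cA_\delta^-(y')\cap B$ contains a ball $B'$. The forward equation can be written as
$$
\partial_r\rho=\tfrac12d^2\,\partial_\zeta^2\rho+\hat b\,\partial_\zeta\rho-f(\zeta-z,y)\cdot\nabla_y\rho+\hat c\,\rho,
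$$
where $\hat b=(d^2)'-b$ depends only on $(r,\zeta)$, and $\hat c$ is smooth. Let $\hat X=(\hat\xi,\hat Y)$ start from $x'$ and solve
$$
d\hat\xi_r=\hat b(t-r,\hat\xi_r)\,dr+d(\hat\xi_r)\,dW_r,\qquad d\hat Y_r=-f(\hat\xi_r-\hat Z_r,\hat Y_r)\,dr
$$
for $r\le\delta$, as long as it stays in $E_5$. By It\^o's formula,
$$
\rho(t-r,\hat X_r)\exp\Big(\int_0^r\hat c(t-a,\hat X_a)\,da\Big)
$$
is a martingale when stopped on leaving a compact subset of $E_5$. It is nonnegative and starts from $0$. Hence $\rho(t-\delta,\hat X_\delta)=0$ almost surely on the event that $\hat X$ stays in $E_5$ on $[0,\delta]$.

Let $(\zeta'',w)\in U\times B'$. Some input leads from $w$ to $y'$ in time $\delta$. Reverse it in time, and approximate it boundedly in $L^1$ by continuous inputs from $\zeta'$ to $\zeta''$. By (i) and (ii), with positive probability $\hat X$ stays in $E_5$ on $[0,\delta]$ and ends in any prescribed neighborhood of $(\zeta'',w)$. By continuity, $\rho(t-\delta,\cdot)$ vanishes on $U\times B'$. But this nonempty open set is contained in the support of $P_{s,t-\delta}(x,\cdot)$, a contradiction. So (2) implies (1). \halmos

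\section{Positivity inside the support: proof of Theorem \ref{theo:main} c) and d)}\label{sec:int}

\subsection{Shortening the time}

The gating equations are stable under relative changes of the rates, however large the rates are.

\begin{lem}\label{lem:gate}
Let $\dot j=\al(1-j)-\beta j$ and $\dot k=\tilde\al(1-k)-\tilde\beta k$ on $[0,t]$, with positive piecewise continuous rates and with $j_0,k_0\in[0,1]$. If $|\log(\tilde\al/\al)|\le\eta$ and $|\log(\tilde\beta/\beta)|\le\eta$ on $[0,t]$, then
$$
|k_t-j_t|\le2\eta+|k_0-j_0|\exp\Big(-\int_0^t(\tilde\al+\tilde\beta)\,dr\Big).
$$
\end{lem}

\pf We may assume $\eta\le1/2$. We have
$$
\dot k-\dot j=-(\tilde\al+\tilde\beta)(k-j)+\big[(\tilde\al-\al)(1-j)-(\tilde\beta-\beta)j\big].
$$
The bracket is at most $(e^\eta-1)(\tilde\al+\tilde\beta)\le2\eta(\tilde\al+\tilde\beta)$ in absolute value. Variation of constants gives the claim. \halmos

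\begin{lem}\label{lem:time}
Fix $y\in\cY$ and $t>0$.

a) For every bounded set $Q\subset\cY$ there are $C,\delta_0>0$ such that
$$
\dist\big(y',\cR_{t-\delta}(y)\big)\le C\delta\log\log(1/\delta)\qquad\mbox{for all }y'\in\cR_t(y)\cap Q,\ 0<\delta<\delta_0 .
$$

b) For each fixed $y'\in\cR_t(y)$, we have $\dist(y',\cR_{t-\delta}(y))=O(\delta)$ as $\delta\to0$.
\end{lem}

\pf For b) take $Q=\{y'\}$. Consider an admissible protocol $v$ of duration $t$ from $y$, whose trajectory $y_r=(g_r,z_r)$ ends within distance $1$ of $Q$. Let $\delta\le t/4$. The constants below depend on $y,t,Q,U$, but not on the protocol or on $\delta$. Put $I^\pm=\int_0^tv^\pm(r)\,dr$. Since $z_t-z_0=\int_0^tF(v,g)\,dr$ is bounded, (\ref{eq:F}) gives
\begin{equation}\label{eq:Ipm}
I^+\le C(1+I^-),\qquad I^-\le C(1+I^+).
\end{equation}

{\em First case: $U\ne\R$.} We claim that $\int_0^t|v|\,dr\le C$. If $U$ is bounded from below, admissibility gives $v^-\le C+z^+$. Hence $\dot z\ge-C(1+z^+)$, and $1+z_r^+\le e^{Ct}(1+z_t^+)\le C$ for $r\le t$. So $I^-\le C$, and (\ref{eq:Ipm}) proves the claim. If $U$ is bounded from above, the symmetric argument bounds $z^-$ and then $I^+$.

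We now run the input $u=v+z$ faster. Let $\kappa=1-\delta/t$ and $\tilde u(r)=u(r/\kappa)$, $r\le t-\delta$. This is again an input. Put $\tilde y_r=y^{\tilde u}_{\kappa r}$. Then $\tilde y_t\in\cR_{t-\delta}(y)$ by Lemma \ref{lem:supp}, and
$$
\frac{d}{dr}\tilde y_r=\kappa f(\tilde v(r),\tilde y_r),\qquad\tilde v=v+z-\tilde z .
$$
Let $E(r)=\sup_{a\le r}|\tilde z_a-z_a|$. By (\ref{eq:rates}), Lemma \ref{lem:gate} applies on $[0,r]$ with $\eta=|\log\kappa|+E(r)/10$. It gives $|\tilde g_r-g_r|\le C(\delta+E(r))$. Next,
$$
|\kappa F(\tilde v,\tilde g)-F(v,g)|\le C|\tilde v-v|+C(1+|v|)\big(|\tilde g-g|+\delta\big),
$$
so that $E(r)\le C\int_0^r(1+|v(a)|)(\delta+E(a))\,da$. Gronwall's lemma and the claim yield $E(t)\le C\delta$. Thus $\dist(y_t,\cR_{t-\delta}(y))\le C\delta$. Passing to limits of end points proves a) and b) in this case.

{\em Second case: $U=\R$.} Now all protocols are admissible, but $I^-$ is not bounded. We make two different modifications of $v$.

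First take the protocol $v(\cdot/\kappa)$, with $\kappa=1-\delta/t$. After rescaling time as above, its trajectory solves $\frac d{dr}\tilde y=\kappa f(v,\tilde y)$. Lemma \ref{lem:gate} gives $|\tilde g-g|\le C\delta$ on $[0,t]$. Integrating the last component and using (\ref{eq:Ipm}), we get
\begin{equation}\label{eq:first}
\dist(y_t,\cR_{t-\delta}(y))\le C\delta\,(1+I^-).
\end{equation}

Secondly, take a step of duration $\delta$ at some level $\ell$, followed by $v(\cdot/\kappa)$ with $\kappa=1-2\delta/t\ge1/2$. The total duration is again $t-\delta$. The final value of $z$ is continuous in $\ell$. By (\ref{eq:F}), the contribution of the first step tends to $\pm\infty$ as $\ell\to\pm\infty$, while that of the other steps is bounded in $\ell$. So we can choose $\ell$ such that the final value of $z$ is exactly $z_t$. Whatever this choice does to the gating variables, Lemma \ref{lem:gate} and (\ref{eq:rates}) show that each of them ends within
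$$
C\delta+\exp\Big(-c\int_0^te^{v^-(r)/80}\,dr\Big)
$$
of its value in $g_t$. By Jensen's inequality,
\begin{equation}\label{eq:second}
\dist(y_t,\cR_{t-\delta}(y))\le C\delta+C\exp\big(-c\,t\,e^{I^-/(80t)}\big).
\end{equation}

If $I^-\le160\,t\log\log(1/\delta)$, we use (\ref{eq:first}). Otherwise the exponential in (\ref{eq:second}) is at most $\exp(-ct\log^2(1/\delta))$, which is less than $\delta$ for small $\delta$. Passing to limits of end points proves a).

For b), take protocols whose end points converge to $y'$. Along a subsequence, their integrals $I^-$ either stay bounded or tend to infinity. For fixed $\delta$, pass to the limit in (\ref{eq:first}) in the first situation and in (\ref{eq:second}) in the second. In both, the limit is at most $C(y')\,\delta$. \halmos

\subsection{End of the proof}

By Theorem \ref{theo:main} b), we have to compare the open set $\cA_t(y)$ with the relatively closed set $\cR_t(y)\supset\cA_t(y)$. Here $t>0$ denotes the elapsed time.

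\medskip
{\em Part c).} Let $y'\in\cR_t(y)$. By Lemma \ref{lem:time} b), for small $\delta$ there is $w\in\cR_{t-\delta}(y)$ with $|w-y'|\le C\delta$. By (\ref{eq:concat}), $\cA_\delta(w)\subset\cA_t(y)$. Lemma \ref{lem:balls} a) now shows that $\cA_t(y)\cap B_{C\delta}(y')$ contains a ball of radius $c\delta$, with constants independent of $\delta$. So $y'$ is not a Lebesgue density point of $\cR_t(y)\setminus\cA_t(y)$. This Borel set thus contains none of its density points, and it is a null set.

\medskip
{\em Part d) when $\inf U=-\infty$.} Let $y'\in\inte\cR_t(y)$. By Lemma \ref{lem:balls} b), $\cA^-_\delta(y')$ contains a ball of radius $c\,\delta\log(1/\delta)$ whose center $w_\delta$ tends to $y'$ as $\delta\to0$. For small $\delta$ we have $w_\delta\in\cR_t(y)$, and by Lemma \ref{lem:time} a),
$$
\dist(w_\delta,\cR_{t-\delta}(y))\le C\delta\log\log(1/\delta)<c\,\delta\log(1/\delta).
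$$
So $\cA_\delta^-(y')$ meets $\cR_{t-\delta}(y)$, and (\ref{eq:concat}) gives $y'\in\cA_t(y)$. Hence $\cA_t(y)=\inte\cR_t(y)$.

\medskip
{\em Part d) for arbitrary $U$.} Let $B',B$ be balls with rational centers and radii such that $\overline{B'}\subset B\subset\cY$. By Lemma \ref{lem:balls} a), there is $\delta_0>0$ such that $\cA_\delta^-(y')$ meets $B$ for all $y'\in B'$ and $0<\delta<\delta_0$. By (\ref{eq:concat}),
$$
B\subset\cR_t(y)\quad\Longrightarrow\quad B'\subset\cA_{t+\delta}(y)\ \mbox{ for }0<\delta<\delta_0 .
$$
Hence the times $t$ at which $B\subset\cR_t(y)$ and $B'\not\subset\cA_t(y)$ are at mutual distance at least $\delta_0$. Every $t$ with $\cA_t(y)\ne\inte\cR_t(y)$ is of this kind for some pair $(B',B)$, and there are countably many pairs. \halmos

\section{Proof of Theorem \ref{theo:shape}.}\label{sec:shape}

\begin{lem}\label{lem:Delta}
Under any protocol, a trajectory which starts with $(n,m)\in\Delta\cap[0,1)^2$ keeps $(n,m)$ in this set.
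\end{lem}

\pf Both variables stay below $1$. Put $N=-\log(1-n)$ and $M=-\log(1-m)$. The set in question is $\{10N\ge M\}$, and
$$
\dot N=\al_n-\beta_n(e^N-1),\qquad\dot M=\al_m-\beta_m(e^M-1).
$$
It suffices to show that $10\dot N-\dot M>0$ whenever $M=10N$. With $w=e^N\ge1$, this reads
\begin{equation}\label{eq:ineq}
10\beta_n(v)(w-1)-\beta_m(v)(w^{10}-1)<10\al_n(v)-\al_m(v).
\end{equation}
The right side is positive by (\ref{eq:phi}), since $\varphi$ is strictly increasing. If $\beta_n(v)\le\beta_m(v)$, the left side is nonpositive, because $w^{10}-1\ge10(w-1)$.

Otherwise $\beta_n/\beta_m=e^{31v/720}/32>1$, which forces $v>55$. The left side of (\ref{eq:ineq}) is maximal at $w^9=\beta_n/\beta_m$, where its value is
$$
9\beta_n\Big(\frac{\beta_n}{\beta_m}\Big)^{1/9}-10\beta_n+\beta_m<\frac98\,32^{-1/9}e^{-5v/648}<\frac98 .
$$
With $a=0.1v-2.5>3$, the right side equals
$$
\varphi(a+\tfrac32)-\varphi(a)=\tfrac32+\varphi(-a-\tfrac32)-\varphi(-a)>\frac32-\frac3{e^3-1}>\frac54 .
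$$
This proves (\ref{eq:ineq}). \halmos

The next lemma says that the gating variables can be reset to $o$ in arbitrarily short time.

\begin{lem}\label{lem:reset}
Let $U$ be unbounded, $y\in\cY$ and $t>0$. The closure of the projection of $\cR_t(y)$ on the gating variables contains $\cK_t$. If $U=\R$, then $(\cK_t\times\R)\cap\cY\subset\cR_t(y)$.
\end{lem}

\pf Let a protocol of duration $t$ lead from $o$ to $g'$. Replace its levels by $\ell$ on $[0,\vep)$ and by $-L$ on $[\vep,2\vep)$, and start the new protocol from $y$. As $L\to\infty$, its gating vector at time $2\vep$ tends to $o$, uniformly in $\ell$. The gating vector of the original trajectory at time $2\vep$ tends to $o$ as $\vep\to0$. The gating flows are contractions. So we can fix $\vep$, and then $L$, such that the new final gating vector is as close to $g'$ as we wish, for all $\ell$.

By (\ref{eq:F}), the variation of $z$ on $[\vep,t]$ is bounded in $\ell$. For large $|\ell|$, the derivative $\dot z$ has the sign of $\ell$ on $[0,\vep]$, and $z_\vep\to\pm\infty$ as $\ell\to\pm\infty$. Hence the new protocol becomes admissible when $\ell$ tends to an infinite end point of $U$. If $U=\R$, every $\ell$ is allowed, and by continuity $z_t$ takes every real value. \halmos

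{\em Part a).} The set $\cK$ is closed and invariant under all gating flows, hence under their pointwise limits. Fix $r>0$. A step at level $v\to+\infty$ of duration $r/\al_n(v)$, and a step at level $v\to-\infty$ of duration $r/\beta_m(v)$, have the respective limits
\begin{equation}\label{eq:pulses}
(n,m,h)\mapsto\big(1-(1-n)e^{-r},\,1-(1-m)e^{-10r},\,h\big),\qquad(n,m,h)\mapsto(n,me^{-r},h).
\end{equation}
For the second limit we use that $\beta_n/\beta_m$ and $\al_h/\beta_m$ tend to $0$. In both cases the duration tends to $0$.

By the second map, $\cK$ is stable under decreasing $m$. By the first map followed by the second, it is stable under increasing $n$. The extreme values $m=0$ and $n=1$ are included since $\cK$ is closed.

Starting from $o$, we may wait near $o$ at a very negative level and then apply the two maps (\ref{eq:pulses}) just before time $t$. With Lemma \ref{lem:Delta}, this gives
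\begin{equation}\label{eq:sandwich}
\Delta\times\{1\}\subset\cK_t\subset\cK\subset\Delta\times[0,1],\qquad t>0 .
\end{equation}
Now let $m<1$ and $h>0$. Choose $v$ so large that $\al_h/(\al_h+\beta_h)(v)<h$. Clamped at $v$, the trajectory from $o$ reaches third coordinate $h$ in finite time, with first coordinate less than $1$. The maps (\ref{eq:pulses}) then produce a point $(n,m,h)\in\cK$ with $n<1$. Consequently $(1,m,h)\in\cK$, and by closedness this extends to all $(m,h)\in[0,1]^2$. The function $\nu(m,h)=\min\{n:(n,m,h)\in\cK\}$ has all the stated properties.

\medskip
{\em Part b).} Since $\beta_h<1$, we have $\dot h\ge-h$. For the second claim, Lemmas \ref{lem:supp} and \ref{lem:Delta} show that the support is contained in $\Delta$. Lemma \ref{lem:reset} and (\ref{eq:sandwich}) give the other inclusion.

\medskip
{\em Part c).} The sets $\cK_r$ do not depend on $U$, so we may take $U=\R$ throughout. One step takes $o$ into the open cube. Lemma \ref{lem:balls} a), applied at the end of such a step, gives an open set of end points, and a further step of arbitrary duration maps it to an open set. So $\inte\cK_r\ne\emptyset$. By Lemma \ref{lem:reset}, $\inte\cK_{t-s}\times\R\subset\inte\cR_{t-s}(y)$ for every $y$. Theorem \ref{theo:main} d) concludes the proof. \halmos

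\section{Proof of Theorem \ref{theo:inv}.}\label{sec:inv}

{\em Part a).} Extend $\mu_t=\mu P_{0,t}$ periodically to $t\in\R$. For any $s<t$, the law $\mu_t$ has the density
$$
\pi_t(x')=\int\mu_s(dx)\,p_{s,t}(x,x').
$$
It is smooth by the bound (\ref{eq:unif}) of the appendix. Since $p$ is continuous in $x$, we have $\pi_t(x')>0$ if and only if $p_{s,t}(x,x')>0$ for some $x\in\supp\mu_s$. By Theorem \ref{theo:main} b), $\{\pi_t>0\}=U\times\cD_t$ for an open set $\cD_t\subset\cY$. Let $\cC_t$ be its closure in $\cY$. Then $\supp\mu_t=U\times\cC_t$, and
\begin{equation}\label{eq:D}
\cD_t=\bigcup_{y\in\cC_s}\cA_{t-s}(y),\qquad s<t .
\end{equation}

We show that $\cC_t$ does not depend on $t$. Start $X$ at time $s$ with law $\mu_s$. The sequence $Y^k=Y_{s+kT}$ is stationary. Almost surely, $Y^k\in\cC_s$ and $Y^{k+1}\in\cA_T(Y^k)$ for all $k$. By Poincar\'e's recurrence theorem, $Y^0$ is almost surely a cluster point of the sequence. By (\ref{eq:open}), we then have $Y^1\in\cA_T(Y^k)$ for some $k\ge2$, and (\ref{eq:concat}) gives $Y^1\in\cA_{kT}(Y^1)$. So the set $\{r>0:Y^1\in\cA_r(Y^1)\}$ is nonempty. It is open and stable under addition, and therefore contains a half-line. By (\ref{eq:D}), $Y^1\in\cD_t$ for all large $t$, and by periodicity for all $t$. Since the law of $Y^1$ has support $\cC_s$, we get $\cC_s\subset\cC_t$ for all $s,t$.

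Write $\cC$ for the common set. Then $\cD_t=\bigcup_{y\in\cC}\cA_\delta(y)$ for every $\delta>0$. If $y'\in\inte\cC$, then $\cA^-_\delta(y')$ meets $\cC$ for small $\delta$ by Lemma \ref{lem:balls} a), and so $y'\in\cD_t$. Thus $\cD_t=\inte\cC$. For any $y'\in\cC$ and small $\delta$, the same lemma gives a ball of radius $c\delta$ in $\cD_t\cap B_{C\delta}(y')$. By Lebesgue's density theorem, $\cC\setminus\cD_t$ is a null set.

\medskip
{\em Parts b) and c).} Start $X$ at time $0$ with law $\mu$. Compare its gating vector $g_t$ with the solution of the gating equations which starts from $o$ and is driven by the same path $V$. The latter lies in $\cK$, because $V$ is a locally uniform limit of step functions. By Lemma \ref{lem:gate} and (\ref{eq:rates}), $\dist(g_t,\cK)\le\sqrt3\,e^{-ct}$. Since $g_{kT}$ has the same law for all $k$, it follows that $\cC\subset\cK\times\R$.

Conversely, let $y\in\cC$. By Theorem \ref{theo:main} b), $\cR_t(y)$ is the closure of $\cA_t(y)$ in $\cY$, so $\cR_t(y)\subset\cC$ for all $t>0$. If $U$ is unbounded, Lemma \ref{lem:reset} shows that the projection of $\cC$ on the gating variables is dense in $\cK$. If $U=\R$, it shows that $\cC=(\cK\times\R)\cap\cY$. Now b) follows from Theorem \ref{theo:shape} a), and c) follows from part a). \halmos

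\section{Appendix: hypoellipticity and proof of Theorem \ref{theo:main} a)}

We use the theorem of H\"ormander 1967 in the following form. Let $H=\frac12H_1^2+H_0+a$ on an open set $\Omega\subset\R^N$, where $H_0,H_1$ are smooth vector fields and $a$ is a smooth function. If $H_0$, $H_1$ and their iterated brackets span $\R^N$ at every point, then every distribution $u$ with $Hu=0$ is a smooth function.

The solutions of $Hu=0$ form a closed subspace of $L^1_{\rm loc}(\Omega)$. By the closed graph theorem, its inclusion into $C^\infty(\Omega)$ is continuous. This gives:

\medskip
(M) A family of solutions which is bounded in $L^1_{\rm loc}(\Omega)$ is bounded, hence relatively compact, in $C^\infty(\Omega)$. In particular, the pointwise limit of a locally bounded sequence of smooth solutions is a smooth solution.
\medskip

The backward operator of ($\xi$HH) is $\frac12A_1^2+A_0$. Its formal adjoint, the forward operator, is $\frac12A_1^2-A_0+d'A_1$ plus a smooth function. The field $A_0$ has $\partial_t$-component $1$. Hence, by Theorem \ref{theo:hoer}, both operators satisfy H\"ormander's hypothesis on $\R\times E_5$. Indeed, the term $d'A_1$ does not affect the $y$-components of the brackets used in Section \ref{sec:hoer}.

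\medskip
{\em Forward variables.} Fix $(s,x)$. By It\^o's formula, the measure $dt\,P_{s,t}(x,dx')$ solves the forward equation on $(s,\infty)\times E_5$ in the sense of distributions. So it has a smooth density $p_{s,t}(x,x')$. Since $t\mapsto P_{s,t}(x,\cdot)$ is weakly continuous, $p_{s,t}(x,\cdot)$ is a density of $P_{s,t}(x,\cdot)$ for every $t>s$. These laws have mass one. Therefore (M) gives, for every $s_0$, every compact $Q\subset(s_0,\infty)\times E_5$ and every multi-index $k$,
\begin{equation}\label{eq:unif}
\sup_{s\le s_0,\ x\in E_5}\ \sup_{(t,x')\in Q}\big|\partial^k_{t,x'}\,p_{s,t}(x,x')\big|<\infty .
\end{equation}

{\em Backward variables.} Fix $t$ and $\psi\in C_c^\infty(E_5)$. Multiply the coefficients of ($\xi$HH) by functions $\chi_l\in C_c^\infty(E_5)$ which equal $1$ on open sets increasing to $E_5$, and let $X^l$ be the resulting diffusions. The functions $u_l(s,x)=E_{s,x}\psi(X^l_t)$ are smooth and bounded by $\sup|\psi|$. They solve the backward equation of ($\xi$HH) where $\chi_l=1$. Since $X$ does not leave $E_5$, they converge pointwise to $P_{s,t}\psi(x)$. By (M), this limit is a smooth solution on $(-\infty,t)\times E_5$.

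Now let $\psi$ run through an approximate identity at $x'$. Then $P_{s,t}\psi(x)\to p_{s,t}(x,x')$ pointwise in $(s,x)$, and locally boundedly by (\ref{eq:unif}). By (M), $(s,x)\mapsto p_{s,t}(x,x')$ is a smooth solution of the backward equation. By (\ref{eq:unif}) and (M) once more, all its derivatives in $(s,x)$ are bounded, locally uniformly in $(s,x,t,x')$.

\medskip
{\em Joint smoothness.} We have shown that all derivatives of $p$ in $(s,x)$ alone, and all derivatives in $(t,x')$ alone, are locally bounded. In particular $p$ is locally Lipschitz. Moreover, with $\nabla^2$ denoting the Laplacian, $\big((\nabla^2_{s,x})^k+(\nabla^2_{t,x'})^k\big)p$ is locally bounded for every $k$. This operator is elliptic of order $2k$, so $p\in H^{2k}_{\rm loc}$ for every $k$. Hence $p$ is $C^\infty$. \halmos

\section*{References}

\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}\small

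\item Bally, V., Caramellino, L. (2013). Positivity and lower bounds for the density of Wiener functionals. {\it Potential Anal.} 39. arXiv:1004.5269.

\item Ben Arous, G., L\'eandre, R. (1991). D\'ecroissance exponentielle du noyau de la chaleur sur la diagonale (II). {\it Probab. Theory Related Fields} 90, 377--402.

\item Bony, J.-M. (1969). Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es. {\it Ann. Inst. Fourier} 19, 277--304.

\item Herzog, D.P., Mattingly, J.C. (2015). A practical criterion for positivity of transition densities. {\it Nonlinearity} 28. arXiv:1407.3858.

\item Holbach, S. (2020). Positive Harris recurrence for degenerate diffusions with internal variables and randomly perturbed time-periodic input. {\it Stochastic Process. Appl.} 130. arXiv:1907.13585.

\item H\"opfner, R., L\"ocherbach, E., Thieullen, M. (2012). Transition densities for stochastic Hodgkin-Huxley models. arXiv:1207.0195.

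\item H\"opfner, R., L\"ocherbach, E., Thieullen, M. (2016a). Ergodicity for a stochastic Hodgkin-Huxley model driven by Ornstein-Uhlenbeck type input. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} 52, 483--501.

\item H\"opfner, R., L\"ocherbach, E., Thieullen, M. (2016b). Ergodicity and limit theorems for degenerate diffusions with time periodic drift. Application to a stochastic Hodgkin-Huxley model. {\it ESAIM Probab. Stat.} 20. arXiv:1503.01648.

\item H\"opfner, R., L\"ocherbach, E., Thieullen, M. (2017). Strongly degenerate time inhomogeneous SDEs: densities and support properties. Application to Hodgkin-Huxley type systems. {\it Bernoulli} 23, 2587--2616.

\item H\"ormander, L. (1967). Hypoelliptic second order differential equations. {\it Acta Math.} 119, 147--171.

\item Ichihara, K., Kunita, H. (1974). A classification of the second order degenerate elliptic operators and its probabilistic characterization. {\it Z. Wahrsch. Verw. Gebiete} 30, 235--254.

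\item Izhikevich, E.M. (2007). {\it Dynamical Systems in Neuroscience.} MIT Press.

\item Jurdjevic, V., Kupka, I. (1985). Polynomial control systems. {\it Math. Ann.} 272, 361--368.

\item Krener, A.J. (1974). A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems. {\it SIAM J. Control} 12, 43--52.

\item Stroock, D.W., Varadhan, S.R.S. (1972). On the support of diffusion processes with applications to the strong maximum principle. {\it Proc. Sixth Berkeley Symp. Math. Statist. Probab.} III, 333--359.

\item Sussmann, H.J. (1976). Some properties of vector field systems that are not altered by small perturbations. {\it J. Differential Equations} 20, 292--315.

\end{list}

\end{document}
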